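# A short proof of Zhukovskii's zero–one $k$-law near $\alpha=1$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhukovskii proved that $G(n,n^{-\alpha})$ obeys the zero–one law for sentences of quantifier depth at most $k$ when $\alpha=1-1/(2^{k-1}+\beta)$ and $\beta>0$ is not a fraction with numerator at most $2^{k-1}$. We give a short proof that does not use the Shelah–Spencer theory of safe and rigid extensions. Its only inputs are Ehrenfeucht's theorem and the inequalities of Markov and Chebyshev.

## 1. Introduction

The random graph $G(n,p)$ *obeys the zero–one $k$-law* if every first-order sentence about graphs of quantifier depth at most $k$ holds with probability tending to $0$ or to $1$. Throughout, $k\ge4$ is an integer, $\beta>0$ is real, and
$$m=2^{k-1},\qquad L=m+\beta,\qquad \alpha=1-\frac1L,\qquad p=n^{-\alpha}.$$

**Theorem 1** (Zhukovskii [5, Theorem 1]). *Suppose that $\beta\ne a/b$ for all positive integers $a,b$ with $a\le m$. Then $G(n,p)$ obeys the zero–one $k$-law.*

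### Known results

For irrational $\alpha$ the law holds for every $k$, by Shelah and Spencer [4]. Zhukovskii later extended Theorem 1 to $\beta\in\{m-1,m\}$ [6], and then to all reduced fractions $\beta=a/b$ with $a+b\ge m$ [7, Theorem 3]. The law fails for $\beta=1,\dots,m-2$ (see [5] and [7, §1]) and for certain non-integer fractions [8].

The only proof of Theorem 1 that I know is the one in [5]. Its machinery is reused in [7] and, for hypergraphs, in [3]. It has three parts:

- the Shelah–Spencer theorem that every tuple of vertices has a copy of every safe extension that is maximal with respect to prescribed rigid extensions;
- a computation of maximal densities in a family of graphs generated recursively by three types of extension;
- a strategy in the Ehrenfeucht game that maintains two lists of subgraphs, subject to separation and non-extendability conditions.

### What is new

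The contribution is a simpler proof, which removes the first part and shortens the other two.

1. **No extension theorem is needed.** When Spoiler plays near the current position, *any* outgoing path of the right length is a correct reply, so large minimum degree suffices. When he plays far away, the pigeonhole principle finds a reply among a fixed number of well-separated copies of one graph. These copies come from an ordinary unrooted subgraph count.
2. **One inequality replaces the recursive family.** The arithmetic condition on $\beta$ then appears in a few lines (Lemma 1).
3. **One notion, freeness, replaces the extension types and the separation conditions.** It is defined so that its preservation under a near move is immediate.

The plan of enclosing the chosen vertices in isomorphic subgraphs, with a radius that halves in each round, is Zhukovskii's. The weight below is a multiple of the function $v-\alpha e$ of [4]. The variance estimate is the standard one [2, §3.1].

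Section 2 is the complete proof of Theorem 1. The two appendices are not needed for it. They use the same tools to reprove the extensions in [6] and [7, Theorem 3], and the failure of the law at $\beta=1,\dots,m-2$.

### Ehrenfeucht's theorem

In round $i$ of the game on graphs $G$ and $H$, Spoiler chooses a vertex of either graph and Duplicator chooses a vertex of the other. Call these vertices $x_i\in G$ and $y_i\in H$. Duplicator wins the $k$-round game if $x_i\mapsto y_i$ $(i\le k)$ is a well-defined isomorphism of the induced subgraphs. By [1], *if Duplicator has a winning strategy, then $G$ and $H$ satisfy the same sentences of quantifier depth at most $k$.*

## 2. Proof of Theorem 1

Subgraphs need not be induced. Distances $d(\cdot,\cdot)$ are measured in the ambient graph, and the distance to the empty subgraph is infinite. For a graph $F$ with $v(F)$ vertices and $e(F)$ edges, define its *excess* and *weight* by
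$$\operatorname{ex}(F)=e(F)-v(F),\qquad w(F)=e(F)-L\operatorname{ex}(F).$$
Thus $n^{v(F)}p^{e(F)}=n^{w(F)/L}$.

### 2.1. Free subgraphs

Let $A$ be a subgraph of $G$. A *step* adds to $A$ a new edge of $G$ that has at least one end in $A$, together with its other end. The step is *closing* if both ends were already in $A$. A closing step raises the excess by one, and any other step leaves it unchanged.

Call $A$ **$r$-free** if no sequence of at most $r$ steps starting from $A$ contains a closing step. A $1$-free subgraph is induced, and the empty subgraph is $r$-free for every $r$. We need two facts.

**(F1)** If $A$ is $(r+s)$-free and $A'$ arises from $A$ by at most $s$ steps, then $A'$ is $r$-free.

**(F2)** If $A$ and $C$ are vertex-disjoint, then $A\cup C$ is $r$-free if and only if both are $r$-free and $d(A,C)>r$.

Fact (F1) is immediate from the definition. For (F2), if $d(A,C)\le r$, then following a shortest path from $A$ to $C$ ends in a closing step. If $d(A,C)>r$, then the parts grown from $A$ and from $C$ cannot meet within a total of $r$ steps. So a step is closing for the union exactly when it is closing for its own part.

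### 2.2. Clusters

A **cluster** is a nonempty connected graph $F$ that has no subgraph of negative weight and satisfies
$$e(F)\le m\,(\operatorname{ex}(F)+1).$$
A single vertex is a cluster. The next lemma is the only place where the arithmetic hypothesis on $\beta$ is used.

**Lemma 1.** *There are finitely many clusters up to isomorphism. Every nonempty subgraph of a cluster has positive weight.*

*Proof.* For a cluster $F$ we have
$$0\le w(F)\le m(\operatorname{ex}(F)+1)-L\operatorname{ex}(F)=m-\beta\operatorname{ex}(F).$$
So $\operatorname{ex}(F)\le m/\beta$. This bounds $e(F)$ and proves the first claim.

Suppose that a nonempty $S\subseteq F$ has weight zero, and put $b=\operatorname{ex}(S)$. Then $e(S)=Lb$ and $v(S)=(L-1)b$, so $b\ge1$. Hence $a=\beta b=e(S)-mb$ is a positive integer. Since $F$ is connected, it arises from $S$ by steps, so $b\le\operatorname{ex}(F)\le m/\beta$. Thus $\beta=a/b$ with $a\le m$, a contradiction. ∎

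Fix an integer $M\ge m$ such that every cluster has at most $M$ vertices, and fix an integer $N\ge kM$. Call a graph **good** if it has the following properties.

- **(G1)** Every vertex has degree at least $N$.
- **(G2)** No subgraph with at most $N$ vertices has negative weight.
- **(G3)** For each cluster $F$, there are $N$ copies of $F$ that are $m$-free and at pairwise distances greater than $m$.

**Lemma 2.** *$G(n,p)$ is good with probability tending to $1$.*

*Proof.* Property (G1) fails with probability at most $Nn^N(1-p)^{n-N}$, which tends to $0$ because $np=n^{1/L}$. Property (G2) follows from Markov's inequality, since the expected number of copies of a graph $S$ is at most $n^{w(S)/L}$.

For (G3), Lemma 1 lets us consider one cluster $F$ at a time. Let $U$ be the disjoint union of $N$ copies of $F$. By (F2), it suffices to find one $m$-free copy of $U$.

Let $X$ count the embeddings of $U$ as a subgraph of $G(n,p)$, and let $\mu=\mathbb EX\sim n^{w(U)/L}$. Potential embeddings with disjoint images occur independently. Pairs whose images intersect in a copy of a nonempty $S\subseteq U$ contribute
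$$O\big(n^{2v(U)-v(S)}p^{2e(U)-e(S)}\big)=O\big(\mu^2n^{-w(S)/L}\big)$$
to the variance. Weight is additive over components, so $w(S)>0$ by Lemma 1. Hence $\operatorname{Var}X=o(\mu^2)$.

Let $Y$ count the embeddings whose image is not $m$-free. Stopping at the first closing step, we see that such an image extends by $\ell\le m$ new edges and $\ell-1$ new vertices, in one of finitely many patterns. Since $m<L$,
$$\mathbb EY=O\Big(\mu\sum_{\ell=1}^m n^{\ell-1}p^\ell\Big)=O\big(\mu\, n^{m/L-1}\big)=o(\mu).$$
By the inequalities of Markov and Chebyshev, $Y<\mu/2<X$ with probability tending to $1$. In that event some copy of $U$ is $m$-free. ∎

The rest of the proof is deterministic.

**Lemma 3.** *Let $0\le r\le m$. Every vertex $x$ of a good graph lies in an $r$-free cluster $C$. If $2r\le m$, then $C$ can be chosen so that either $C=\{x\}$, or $C$ has at most $r$ edges and contains a cycle.*

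*Proof.* Start from $\{x\}$. While the current graph is not $r$-free, enlarge it by at most $r$ steps, of which exactly the last is closing.

After $t$ enlargements, the graph is connected, has excess $t-1$, and has at most $rt$ edges. It is a cluster by induction: its predecessor is one, so it has at most $M+m\le N$ vertices and (G2) applies. By Lemma 1, the process stops.

If $2r\le m$, a second enlargement would give weight at most $2r-L<0$. So in that case there is at most one. ∎

### 2.3. The game

**Lemma 4.** *Duplicator wins the $k$-round game on any two good graphs $G$ and $H$.*

*Proof.* Duplicator maintains the following invariant.

> After $i$ rounds there are $2^{k-i}$-free subgraphs $A\subseteq G$ and $B\subseteq H$, each with at most $iM$ vertices, and an isomorphism $f:A\to B$ such that $x_j\in A$ and $f(x_j)=y_j$ for all $j\le i$.

For $i=0$, take $A$ and $B$ empty. For $i=k$, they are $1$-free and hence induced, so Duplicator has won.

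Suppose the invariant holds for some $i<k$. Put $r=2^{k-i-1}$, so that $A$ and $B$ are $2r$-free. By symmetry, assume that Spoiler chooses $x\in G$.

**Near move: $d(x,A)\le r$.** Take a shortest path $P$, possibly of length zero, from $A$ to $x$. Let $a\in A$ be its first vertex. Since $v(B)+r\le N$, property (G1) lets us greedily build a path $Q$ in $H$ of the same length that starts at $f(a)$ and otherwise avoids $B$. By (F1), both $A\cup P$ and $B\cup Q$ are $r$-free. Extend $f$ by mapping $P$ onto $Q$, and reply with $f(x)$.

**Far move: $d(x,A)>r$.** Take the $r$-free cluster $C\ni x$ from Lemma 3. We claim that $d(A,C)>r$, and that $H$ contains an $m$-free copy $D$ of $C$ with $d(B,D)>r$. In the first round $A$ and $B$ are empty, so this follows from (G3). We may therefore assume $2r\le m$.

The inequality $d(A,C)>r$ is clear if $C=\{x\}$. Otherwise $C$ contains a cycle and has at most $r$ edges, so it is disjoint from $A$. If $d(A,C)\le r$, we could follow a shortest path from $A$ to $C$ and then add the edges of $C$, in at most $2r$ steps altogether. The step that completes the cycle would be closing, which contradicts the $2r$-freeness of $A$.

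To find $D$, consider the $N$ copies of $C$ in $H$ given by (G3). They are more than $2r$ apart, so each vertex of $B$ is within distance $r$ of at most one of them. Since $v(B)<N$, some copy $D$ has $d(B,D)>r$. This proves the claim.

By (F2), both $A\cup C$ and $B\cup D$ are $r$-free. Extend $f$ by an isomorphism $C\to D$, and reply with $f(x)$.

Either move adds at most $M$ vertices, so the invariant holds after round $i+1$. ∎

By Lemma 4 and Ehrenfeucht's theorem, a sentence of quantifier depth at most $k$ is either true in all good graphs or false in all of them. By Lemma 2, its probability tends to $1$ or to $0$. **This proves Theorem 1.** ∎

## Appendix A. The later extension

The following statement combines Theorem 1 with [7, Theorem 3], and it contains the result of [6].

**Theorem 2** (Zhukovskii). *The zero–one $k$-law holds unless $\beta=a/b$ for positive integers $a,b$ with $a+b<m$.*

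*Proof.* Redefine clusters by the inequality $e(F)\le(m-1)(\operatorname{ex}(F)+1)$. Run the proof of Lemma 1 with $m-1$ and $\beta+1$ in place of $m$ and $\beta$, which leaves $L$ unchanged. A nonempty subgraph of weight zero would give $\beta+1=a'/b$ with $a'<m$, and this is excluded. So Lemmas 1 and 2 hold as stated, and Lemma 3 holds for $r\le m-1$.

Take $N=kM+m(\lfloor LkM/\beta\rfloor+1)$. In a good graph, every subgraph $B$ with at most $kM$ vertices then lies in an $m$-free subgraph $B^*$ with at most $N-m$ vertices. To see this, enlarge $B$ as in Lemma 3, with $r=m$. Initially $w(B)\le LkM$. Each enlargement adds fewer than $m$ vertices and lowers the weight by at least $\beta$. So (G2) allows at most $\lfloor LkM/\beta\rfloor$ enlargements.

Since non-closing steps only attach trees, we also have the following fact.

**(F3)** If $A$ is $s$-free, then two different paths from one vertex to $A$, each meeting $A$ only at its end, have total length greater than $s$.

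*The invariant.* After $i$ rounds put $R=2^{k-i}$. Call two distinct chosen vertices of $G$ *linked* if they are joined by a path of length $R$ with no edge or inner vertex in $A$. Define links in $H$ in the same way, using $B$. We change the invariant of Lemma 4 as follows:

- $A$ and $B$ need only be $(R-1)$-free;
- a pair is linked if and only if its image under $f$ is linked;
- no three chosen vertices are pairwise linked.

When $R=1$, two chosen vertices are adjacent exactly when they are linked or adjacent in $A$ (respectively $B$). So this invariant also wins the game.

In the first round, Duplicator matches an $(m-1)$-free cluster containing Spoiler's vertex with a copy given by (G3). In a later round, write $R=2r\le m$ and assume that Spoiler chooses $x\in G$.

If $d(x,A)<r$, make the near move. By (F1) the new subgraphs are $r$-free, so there are no links.

Now let $d(x,A)\ge r$. Let $I(x)$ be the set of previously chosen vertices at distance exactly $r$ from $x$, and let $C\ni x$ be the $(r-1)$-free cluster from Lemma 3. We make two observations, which apply equally to any $y\in H$ with $d(y,B)\ge r$.

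(a) *Either $C=\{x\}$ or $d(A,C)>r$.* This is the argument of the far move, which now uses at most $2r-1$ steps.

(b) *Any two vertices of $I(x)$ are linked, so $|I(x)|\le2$.* Indeed, by (F3), shortest paths from $x$ to these vertices can meet only at $x$.

We choose an $(r-1)$-free copy $D$ of $C$ with $d(B,D)\ge r$, such that the image $y$ of $x$ satisfies $I(y)=f(I(x))$.

- If $I(x)$ is empty, choose $D$ with $d(B,D)>r$ by the pigeonhole principle, as before.
- If $I(x)=\{a\}$, use (G1) to build a path of length $r$ that starts at $f(a)$ and otherwise avoids $B^*$. Let $y$ be its end. By (F3), no other path of length at most $r$ joins $y$ to $B^*$. So $d(y,B)=r$ and $I(y)=\{f(a)\}$.
- If $I(x)=\{a,a'\}$, then (b) and the invariant give a path linking $f(a)$ and $f(a')$. Let $y$ be its midpoint. Then $d(y,B)=r$ by (F3), and $I(y)=\{f(a),f(a')\}$ by (b).

In the last two cases, (a) shows that $C=\{x\}$ and that $D=\{y\}$ is $(r-1)$-free.

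Duplicator replies with $y$. By (F2), $A\cup C$ and $B\cup D$ are $(r-1)$-free. No two previously chosen vertices are linked in the new position, because $A$ and $B$ are $r$-free. The new links are therefore exactly the pairs $\{x,a\}$ with $a\in I(x)$ in $G$, and their images in $H$. So the invariant is preserved. ∎

## Appendix B. Failure at the remaining integers

**Theorem 3** (Zhukovskii). *The zero–one $k$-law fails for $\beta=1,\dots,m-2$.*

The 2013 preprint [5, Theorem 2] also lists $m-1$ and $m$. The law holds at those two values, by [6] or by Theorem 2 above. The corrected range is the one quoted in [7].

*Proof.* Here $L$ is an integer with $9\le L\le 2m-2$. Let $W_j(x,y)$ say that there is a walk of length exactly $j$ from $x$ to $y$. By repeated halving, both $W_j(x,y)$ and $d(x,y)\le j$ can be written with depth $\lceil\log_2j\rceil$.

Let $T_s(x)$ say that $x$ is within distance $s$ of a triangle. The formula $T_0$ has depth $2$, and $T_{s+t}(x)$ is equivalent to $\exists y\,(d(x,y)\le t\wedge T_s(y))$. By induction, $T_s$ can be written with depth at most $j$ whenever $s\le2^j-4$.

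For $L\ge10$, let $q$ be the least odd integer with $q\ge\max(5,L-m+1)$, and put $s=L-q-3$. Then $q\le m-1$ and $s\le m-4$. Also $q\le2s+1$, because $s\ge2$ if $q=5$, and $s\ge m-5$ otherwise. Set
$$\varphi=\exists x\,\big(W_q(x,x)\wedge T_s(x)\wedge\neg T_{s-1}(x)\big).$$
For $L=9$, put $q=s=3$, and let $\varphi$ say that some two vertices at distance exactly $3$ both lie on triangles. In both cases $\varphi$ has depth at most $k$.

If $\varphi$ holds, there is a connected subgraph with at most $L$ edges and two different cycles. This is clear for $L=9$. For $L\ge10$, the closed walk has at most two vertices at distance at least $s$ from $x$, so the odd cycle it contains is not a triangle. We can then take the union of the walk, a triangle at distance $s$, and a shortest path to it.

Such subgraphs have weight at most $0$, so their expected number is $O(1)$. Decreasing events are positively correlated [2, §2.2]. Hence none of them appears with probability at least $\prod_S(1-p^{e(S)})=e^{-O(1)}$, where $S$ ranges over all such subgraphs of $K_n$. So $\limsup\mathbb P(\varphi)<1$.

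Conversely, let $F$ consist of a $q$-cycle and a disjoint triangle, joined by a path of length $s$. An $m$-free copy of $F$ makes $\varphi$ true, since a shortcut or a nearer triangle would give a closing step within $s+2\le m$ steps.

We have $w(F)=0$, and every subgraph of $F$ has nonnegative weight. The estimates in Lemma 2, with $U=F$, give $\mathbb EX\to1$, $\mathbb EX^2=O(1)$ and $\mathbb EY\to0$. Therefore $\mathbb P(\varphi)\ge(\mathbb EX)^2/\mathbb EX^2-\mathbb EY$, and $\liminf\mathbb P(\varphi)>0$. ∎
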